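\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\f}{{\mathcal F}}
\newcommand{\h}{{\mathcal H}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\im}{{\rm Im}\,}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{Foliations with Degenerate Gauss Maps on $\PP^5$ and in Higher Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the codimension one foliations with degenerate Gauss map on $\PP^5$ which have no rational first integral, and those on $\PP^n$, for every $n$, which are not pull-backs from dimension $n-3$. In both cases degeneracy is a property of the algebraic part of the foliation. We show that this fails in general for every $n\ge7$.
\end{abstract}

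\maketitle

\section{Introduction}
Projective varieties with degenerate Gauss maps are a classical subject, see \cite{GH}. A codimension one holomorphic foliation $\f$ on $\PP^n$ is called \emph{degenerate} if its Gauss map is not dominant. Its leaves then form a family of such varieties filling the space.

Cerveau and Lins Neto \cite{CL} described the degenerate foliations on $\PP^3$. On $\PP^4$, Fassarella \cite{F} proved that a degenerate foliation without rational first integral is a linear pull-back, or has leaves which are joins with a fixed curve, or belongs to one of four families tangent to foliations by planes. As far as we know, no classification was available for $n\ge5$; compare \cite[Remark 6.15]{BFMN} and \cite[\S2]{ACL}.

We extend Fassarella's theorem in two directions. Let $t$ be the least dimension of a variety from which $\f$ is a rational pull-back, so that $t=1$ exactly when $\f$ has a rational first integral. Consider the rational fibrations of $\PP^n$ whose general fibers are:
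\begin{enumerate}
\item[(I)] the lines through a fixed point;
\item[(II)] two-dimensional cones over a fixed curve;
\item[(III)] planes, each containing a member of a fixed family of lines of dimension at most one;
\item[(IV)] threefolds which are cones with a line as vertex;
\item[(V)] three-dimensional cones over a fixed surface;
\item[(VI)] threefolds which are joins of two curves, each swept out by those lines of the join which pass through the general points of a fixed surface.
\end{enumerate}
For every $n\ge5$, a foliation with $t\ge n-2$ is degenerate if and only if it is tangent to a fibration of type (I), (II) or (III). For $n=4$ one must add all fibrations by planes, and this recovers Fassarella's trichotomy (Theorem \ref{T:n}). On $\PP^5$, a foliation without rational first integral is degenerate if and only if it is tangent to a fibration of one of the types (I)--(VI) (Theorem \ref{T:5}). The types are not exclusive, and we do not seek normal forms for them.

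These results suggest that every foliation tangent to the algebraic part of a degenerate foliation is again degenerate. We prove this, on every $\PP^n$, when the Gauss map has rank at most four (Corollary \ref{C}). We disprove it for every $n\ge7$, already with $t=n-3$ (Theorem \ref{T:7}). It remains open only on $\PP^6$, for rank five and $t=2,3$.

The comparison of focal points with contracted divisors comes from \cite{F}. We apply it to arbitrary fibrations tangent to $\f$, and use no classification of congruences.

In \S\ref{S:basic} we fix the terminology, and in \S\ref{S:focal} we study the focal divisors of a fibration. Section \ref{S:deg} contains the examples and the classification in arbitrary dimension. We treat $\PP^5$ in \S\ref{S:5} and give the counterexamples in \S\ref{S:7}.

\section{Basic Definitions}\label{S:basic}
Write $\PP^n=\PP(W)$. We use the same letter for a linear space and its cone in $W$, and for a moving point and a local lift of it. Tangent spaces of subvarieties of $\PP^n$ are projective.

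The \emph{Gauss map} $y:\PP^n\dashrightarrow\check\PP^n$ of a codimension one foliation $\f$ sends $x$ to the tangent hyperplane of the leaf through $x$. Let $Y$ be the closure of its image. The \emph{rank} of $\f$ is $r=\dim Y$.

A \emph{fibration} is a dominant rational map $\rho:\PP^n\dashrightarrow T$ with irreducible general fiber. By a fiber we mean the closure of a general fiber. We say that $\f$ \emph{contains} $\rho$ if the fibers are tangent to $\f$. Then $\f$ is the pull-back of a foliation on $T$ \cite[Lemma 2.2]{CLLPT}. We always denote that foliation by $\h$, and we shrink $T$ so that it is smooth and $\h$ is defined by a nowhere vanishing $1$-form $\theta$.

By \cite[\S2.3]{LPT}, $\f$ contains a fibration $\pi:\PP^n\dashrightarrow X$, its \emph{algebraic part}, such that every irreducible subvariety tangent to $\f$ through a very general point lies in a fiber. We have $t=\dim X$. For $\rho$ as above, $\pi$ factors through $T$, and every covering family of subvarieties of $T$ tangent to $\h$ is contracted by $T\dashrightarrow X$.

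\begin{definition}
Let $Y(\rho)\subset\check\PP^n$ be the closure of the set of hyperplanes containing the tangent space of the fiber of $\rho$ at a general point of $\PP^n$. The fibration is \emph{degenerate} if $Y(\rho)\neq\check\PP^n$.
\end{definition}

The variety $Y(\rho)$ is irreducible. If $\f$ contains $\rho$, then $Y\subset Y(\pi)\subset Y(\rho)$. Thus every foliation containing a degenerate fibration is degenerate.

The components of the general fibers of $y$ are $(n-r)$-planes $L$ tangent to $\f$ \cite[\S3]{F}. They define a fibration $\PP^n\dashrightarrow B$, and $y:B\dashrightarrow Y$ is generically finite. In particular $t\le r$.

\begin{lemma}\label{L:section}
Let $r\le n-2$ and let $\Pi$ be a general $(r+1)$-plane. Then $\f|_\Pi$ has rank $r$, its Gauss image is the projection of $Y$ from $\Pi^\perp$, the fibers of its Gauss map are unions of lines $L\cap\Pi$, and its algebraic part is $\pi|_\Pi$.
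\end{lemma}
\begin{proof}
The lines $L\cap\Pi$ fiber $\Pi$ over the same base $B$, with the same foliation $\h$. The space $\Pi^\perp$ has dimension $n-r-2$ and misses $Y$, so the projection is finite on $Y$.
\end{proof}

\section{Focal Divisors of a Fibration}\label{S:focal}
Suppose that $\f$ contains $\rho:\PP^n\dashrightarrow T$. After shrinking $T$, the smooth loci of the normalized fibers form a smooth family $\U\to T$. It carries a birational morphism $x:\U\to\PP^n$ which is quasi-finite on each fiber. Outside codimension two, $y$ has nowhere vanishing local lifts on $\U$, and
\begin{equation}\label{E:mu}
y\cdot dx=-dy\cdot x=\mu\,\theta
\end{equation}
with $\mu$ holomorphic. The Jacobian of $x$ is divisible by $\mu$.

A \emph{focal divisor} is a prime divisor $D\subset\U$ dominating $T$ along which the Jacobian vanishes. We attach to it the variety $S=\overline{x(D)}$ and the integers
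\[
c={\rm codim}\,S,\qquad m={\rm ord}_D({\rm Jac}\,x),\qquad \nu={\rm ord}_D(\mathcal I_S),\qquad k={\rm ord}_D\,\mu .
\]
By Zariski's main theorem $c\ge2$. The components of the general fibers of $D\to S$ project onto subvarieties of $T$ of dimension $c-1$, which cover $T$.

\begin{definition}
We call $D$ \emph{dicritical} if these subvarieties are not tangent to $\h$. We call $D$ \emph{ordinary} if it dominates the exceptional divisor of the blow-up of $\PP^n$ along the smooth part of $S$.
\end{definition}

\begin{lemma}\label{L:local}
Let $D$ be a focal divisor.
\begin{enumerate}
\item[(a)] If $D$ is ordinary, then $\nu=1$ and $m=c-1$. Otherwise $m\ge\nu c$. In particular $\nu\ge2$ implies $m\ge4$.
\item[(b)] At a general point of $D$, the image of $dx$ is tangent to $S$ if and only if $\nu\ge2$. If $\nu=1$, then $\ker dx$ is the tangent space of the fiber of $D\to S$.
\item[(c)] If $D$ is dicritical, then $\nu\le k$. If moreover $c=2$, then $m=k+\nu-1$. In that case $m\le2k-1$, and $m=k$ when $k\le2$.
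\end{enumerate}
\end{lemma}
\begin{proof}
Take local coordinates $(s,a_1,\dots,a_c)$ on $\PP^n$ with $S=\{a=0\}$, where $a_1$ is a general combination of equations of $S$. Near a general point of $D$ there are coordinates $(s,u,w_2,\dots,w_c)$ in which $x$ is given by
\[
a_1=u^\nu,\qquad a_i=u^\nu b_i(s,u,w)\quad(i\ge2).
\]
This gives (b). The Jacobian is $\nu u^{\nu c-1}\det(\partial b_i/\partial w_j)$, and the determinant is nonzero on $D$ exactly when $D$ is ordinary. In that case the birational map to the blow-up does not contract $D$, so it is a local isomorphism and $\nu=1$. This proves (a).

If $D$ is dicritical, some $\theta(\partial_{w_j})$ is a unit. Since $\partial_{w_j}x=O(u^\nu)$, equation \eqref{E:mu} gives $k\ge\nu$. In particular $y$ is conormal to $S$ along $D$. If $c=2$, the covectors $ds,da_1,y$ form a basis. The Jacobian is then a unit times $ds\wedge d(u^\nu)\wedge\mu\theta$, so $m=k+\nu-1$. The case $k=\nu=2$ is excluded by (a).
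\end{proof}

For congruences of lines in $\PP^4$, the equality $\nu=1$ which follows from (a) is due to De Poi \cite[Proposition 1.3]{DP}.

Suppose that the fiber $V$ over $\xi\in T$ is linear. Differentiating a moving point $x\in V$ gives a map $\varphi_x:T_\xi T\to W/V$, linear in $x$, and the Jacobian is $\det\varphi_x$. Lemma \ref{L:local}(b) has the following immediate consequence.

\begin{lemma}\label{L:stat}
Suppose that the fibers are planes and that a focal divisor with $\nu=1$ cuts a line $\ell$ on each. If $\varphi_x(w)=0$ for all $x\in\ell$, then the derivative of $\xi\mapsto\ell$ along $w$ vanishes.
\end{lemma}

For the algebraic part, no $1$-form on the base has a worse pole than $\theta$.

\begin{lemma}\label{L:pole}
Let $\rho=\pi$. Every focal divisor is dicritical and satisfies
\[
m\le(c-1)k+\nu-1.
\]
For a regular $1$-form $\eta$ on $X$, the covector $y_\eta$ defined by $y_\eta\cdot x=0$ and $y_\eta\cdot dx=\mu\eta$ has no pole along any divisor dominating $X$.
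\end{lemma}
\begin{proof}
No covering family of curves in $X$ is tangent to $\h$, so every focal divisor $D$ is dicritical. Take a constant vector field $\partial$ on an affine chart meeting $S$. Suppose that its lift to $\U$ has a pole of order $q>k$ along $D=\{u=0\}$.

The field $u^q\partial$ is regular and nonzero at a general point of $D$. It is tangent to $D$, because the lines with direction $\partial$ which meet $S$ do not fill $\PP^n$. Its general orbits are algebraic curves, hence so are its orbits in $D$, which lie in limits of these. The orbits in $D$ are contracted by $x$, so they are not contracted in $X$. Finally $\theta(u^q\partial)=u^qy(\partial)/\mu$ vanishes on $D$. We obtain a covering family of curves in $X$ tangent to $\h$, a contradiction.

Thus $(dx)^{-1}$ has a pole of order at most $k$, and $y_\eta$ is regular. In the coordinates of Lemma \ref{L:local}, the $c\times c$ matrix $\partial a/\partial(u,w)$ has one elementary divisor of order $\nu-1$, and the others have order at most $k$. This bounds $m$.
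\end{proof}

\section{Degenerate Foliations}\label{S:deg}

\subsection{Focal Points}
Let $r=n-1$, and apply \S\ref{S:focal} to the fibration by the lines $L$. A general $L$ meets the focal divisors in $n-1$ points, counted with multiplicity. These are its \emph{foci}. A focus is locally a map $s:B\to S$. We give it the invariants of its divisor, and write $B_s$ for the fiber through $L$. This is an algebraic variety of dimension $c-1$.

By \eqref{E:mu} and a dimension count,
\begin{equation}\label{E:L}
L=\{x:\ y\cdot x=0,\ \ \partial_wy\cdot x=0\text{ for all }w\in\ker\theta\}.
\end{equation}
The function $\mu$ is linear on $L$, and its zero is a distinguished focus $z$. Since $y\cdot z=dy\cdot z=0$, the variety $Z$ swept out by $z$ is the dual of the hypersurface $Y$. The map $z$ is the analogue of the Gordan--Noether map of a form with vanishing Hessian, see \cite{CRS}. By biduality $Z$ is not a plane. Hence, if $Z$ is a surface, it contains at most a one-dimensional family of lines.

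By Lemma \ref{L:local}(b), a focus has $\nu\ge2$ if and only if $L\subset T_sS$. If $\nu=1$, we put $\delta=\langle T_sS,L\rangle$, a linear space of codimension $c-1$. Then $s$ is ordinary if and only if $\delta$ is generically finite on $B_s$.

\begin{lemma}\label{L:foci}
Let $s$ be a focus.
\begin{enumerate}
\item[(a)] If $s\ne z$ or $\nu\ge2$, then $B_s$ is tangent to $\h$.
\item[(b)] Suppose that $\nu=1$ and that the fibers of $\delta$ on $B_s$ have dimension $j\ge1$. These fibers are tangent to $\h$. If $s=z$, then $j\le c-2$. If $s\ne z$, then $y$ maps each of their components dominantly to a $j$-plane.
\item[(c)] If $B$ is fibered by curves tangent to $\h$ which $y$ maps to lines, then $y$ is birational on these curves.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $y\cdot ds=\mu(s)\theta$. This gives (a) for $s\neq z$, and shows that $y\supset T_zZ$. Let $s=z$. Along $B_z$ if $\nu\geq 2$, or along a fiber of $\delta$ if $\nu=1$, the line $L$ moves in the fixed space $\langle T_zZ,L\rangle\subset y$. Hence $y\cdot dx=0$ there. Also $j\le c-2$, since $y$ is generically finite and contains $\delta$.

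Let $s\ne z$. By (a), $\h$ is locally the pull-back of a foliation on $S$. So the hyperplane $T'=\langle s,ds(\ker\theta)\rangle=y\cap T_sS$ of $T_sS$ is locally constant on $B_s$. Consider the map $\delta'=\langle T',L\rangle$ from $B_s$ to $\PP(W/T')=\PP^c$. By \eqref{E:mu}, $y$ contains the tangent space of its image. It does not contain the point $T_sS/T'$. As $\delta$ is the projection of $\delta'$ from this point, $\ker d\delta=\ker d\delta'$. Thus the image of $\delta'$ has dimension $c-1-j$, and the hyperplanes containing one of its tangent spaces form a $j$-plane. This proves (b).

In (c), write $y=y_2(\xi)-\tau y_1(\xi)$, where $\xi$ parametrizes the curves. By \eqref{E:L}, the pair $(\xi,\tau)$ determines $L$.
\end{proof}

\begin{lemma}\label{L:small}
If $Z$ is a point, $\f$ contains a fibration of type {\rm(I)}. Otherwise a general $L$ moves in a cone of dimension at least two, tangent to $\f$, whose vertex is a focus. If $Z$ is a curve, $\f$ contains a fibration of type {\rm(II)} or {\rm(III)}.
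\end{lemma}
\begin{proof}
The first assertion is clear. Lemma \ref{L:foci} gives the cone unless $z$ is ordinary and is the only focus. In that case $c=n$ and $Z$ is a point.

Let $Z$ be a curve. If $z$ is ordinary, it has multiplicity $n-2$, so there is exactly one other focus $s$, which is simple. The curves $B_s$ give a fibration by cones over $Z$. Suppose that $z$ is not ordinary. The tangent lines of $Z$ do not fill $\PP^n$, so $\nu=1$. The fibers of $\delta$ then give a fibration by the planes $\langle T_zZ,L\rangle$, which is of type (III).
\end{proof}

\subsection{The Examples}\label{Su:ex}
We check that the fibrations listed in the introduction are degenerate. We also give instances of the last three types on $\PP^5$, as maps $(w_1,w_2)$ to $\C^2$. Each is the algebraic part of the pull-back of any plane foliation without rational first integral.

\subsubsection{Cones}
In types (I), (II) and (V), the general tangent space of a fiber contains a tangent space of the fixed point, curve or surface. So $Y(\rho)$ lies in the dual of that variety. The functions
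\[
w_1=\frac{x_0x_3-x_1^2}{x_0x_5},\qquad w_2=\frac{x_0x_4-x_2^2}{x_0x_5}
\]
give type (V). The fiber is the cone over $\{(1:u:v:u^2:v^2:0)\}$ with vertex $(0:0:0:w_1:w_2:1)$.

A fiber of type (IV) in $\PP^5$ has at most a one-dimensional family of tangent spaces. Hence $\dim Y(\rho)\le2+1+1=4$. An instance is defined on $\C^5$ by $x_1=w_1x_2+w_2x_5^2$ and $x_3=w_2x_4+w_1x_5^3$.

\subsubsection{Joins}
In type (VI), the tangent space of a fiber is constant along a line of the join, by Terracini's lemma. It therefore contains a tangent plane of the fixed surface, and $Y(\rho)$ lies in the dual of that surface. For instance, take
\[
w_1=\frac{x_4-x_1^2/x_0}{x_0+x_2},\qquad w_2=\frac{x_5-x_3^2/x_2}{x_0+x_2}.
\]
The fiber is the join of the conics $(1:u:0:0:u^2+w_1:w_2)$ and $(0:0:1:v:w_1:v^2+w_2)$. Both conics move, but the surface $\{(1:u:-1:-v:u^2:-v^2)\}$ does not.

\subsubsection{Planes}
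In type (III), $\dim Y(\rho)\le1+(n-2)$. For any fibration of $\PP^4$ by planes, $\dim Y(\rho)\le2+1$.

\subsection{Degenerate Foliations on $\PP^n$}

\begin{theorem}\label{T:n}
Let $\f$ be a codimension one foliation on $\PP^n$, $n\ge3$, with $t\ge n-2$. Then $\f$ is degenerate if and only if one of the following holds:
\begin{enumerate}
\item $\f$ contains a fibration of type {\rm(I)}, {\rm(II)} or {\rm(III)};
\item $n=4$ and $\f$ contains a fibration by planes.
\end{enumerate}
\end{theorem}

\begin{proof}
The conditions are sufficient by \S\ref{Su:ex}. Let $\f$ be degenerate. If $r\le n-2$, then $t=r$. Lemmas \ref{L:section} and \ref{L:small} show that the spaces $L$ have a common point, which gives type (I). So assume $r=n-1$ and, by Lemma \ref{L:small}, $\dim Z\ge2$.

Then $t=n-2$, and the fiber $V$ of $\pi$ over a general $\xi\in X$ is a two-dimensional cone whose vertex is a focus $s$. Every cone supplied by Lemma \ref{L:foci} equals $V$. Hence either $s$ and $z$ are the only two foci and $z$ is ordinary, or $s=z$ is the only focus. Let $\Gamma$ be the normalized curve of rulings of $V$ and $g$ its genus. Put $d=\deg V$ and $e=\deg y^*\mathcal O(1)|_\Gamma\ge1$.

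\medskip
\noindent\textbf{Case 1: $s\ne z$.}
Here $B_s$ is the curve of rulings, so $S$ has codimension two. Let $m$ and $m_0$ be the multiplicities of $s$ and $z$. Then $m=n-1-m_0=\dim Z\ge2$, so $s$ is not ordinary.

Let $\widetilde V\to\Gamma$ be the ruled surface, $E$ the section contracted to $s$, and $\zeta$ the section given by $z$. The Jacobian restricts to a section of $K_{\widetilde V}\otimes x^*\mathcal O(n+1)$, and $\mu$ to a section of $x^*\mathcal O(1)\otimes y^*\mathcal O(1)$. Their divisors are
\[
mE+m_0\zeta+\sum m_iL_i\qquad\text{and}\qquad\zeta+\sum k_iL_i,
\]
where the $L_i$ are rulings. If $\zeta$ meets $E$, then $S\subset Z$ and so $m_0=1$. Thus $m_0\,\zeta\cdot E=\zeta\cdot E$ in all cases. Intersecting with $E$, for which $E^2=-d$, we get
\[
2g-2+(m+1)d=\zeta\cdot E+\sum m_i,\qquad e=\zeta\cdot E+\sum k_i.
\]
Each $L_i$ sweeps out a dicritical focal divisor whose image contains $S$, hence has codimension two. Lemma \ref{L:local}(c) yields
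\begin{equation}\label{E:count}
(m+1)d-2\le2e-1,\qquad\text{and}\qquad(m+1)d-2\le e\ \text{ if }e\le2.
\end{equation}

Suppose that $s$ has $\nu\ge2$. Then $m\ge4$, and $V$ lies in the space $T'=y\cap T_sS$, which has codimension three and depends only on $\xi$. Let $\mathcal L$ be the line bundle on $\Gamma$ with fibers $L/s$, and $\mathcal E$ the rank two bundle with fibers $y/T'$. Their degrees are $-d$ and $-e$. Differentiation along $\ker\theta\subset T_\xi X$ gives a morphism $\ker\theta\otimes\mathcal L\to\mathcal E$. It is generically onto, because $y$ is the tangent space of the leaf. Hence $e\le2d$. The first inequality in \eqref{E:count} gives $d=1$, and the second then gives $3\le e\le2$, which is absurd.

So $\nu=1$, and $e=1$ by Lemma \ref{L:foci}(b),(c). Now \eqref{E:count} gives $d=1$ and $m=2$. Thus $V$ is a plane and $Z$ is a surface. If $n\ge5$, then $m_0=n-3>1$, so $\zeta$ misses $E$ and is a line contained in $Z$. The fibration is then of type (III).

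\medskip
\noindent\textbf{Case 2: $s=z$.}
We first show that $y(\Gamma)$ is a line. If $\nu\ge2$, then $B_z$ is the curve of rulings, so $c=2$, and $y\supset T_zZ$. If $\nu=1$, then $(z,\delta)$ is a generically finite map on $X$. So $d\delta$ is injective on the space $\ker dz\subset T_\xi X$, of dimension $c-2$. By \eqref{E:mu}, $y$ contains $\delta$ and its derivatives along $\ker dz\cap\ker\theta$. These span a space of codimension at most two which depends only on $\xi$.

By Lemma \ref{L:foci}(c), $\Gamma=\PP^1$ and $e=1$. In homogeneous coordinates $u=(u_1,u_2)$ on $\Gamma$, write $x=\sigma z+v(u)$ with $v$ of degree $d$, and take $y$ linear in $u$. Give $\sigma$ weight $d$. Then $\mu=\mu(u)$ has degree $d+1$, and $y_\eta$ is homogeneous of weight one. By Lemma \ref{L:pole}, $y_\eta$ is regular on $\C^3\setminus\{u=0\}$, so it is a polynomial.

If $d\ge2$, then $y_\eta$ does not involve $\sigma$. Taking the coefficient of $\sigma$ in $y_\eta\cdot dx=\mu\eta$ gives $y_\eta\cdot dz=0$ for all $\eta$. Hence $T_zZ\subset T_xV$ for general $x\in V$. Since $\dim Z\ge2$, this makes $V$ a plane, a contradiction.

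Therefore $V$ is a plane and $\mu\varphi_x^{-1}$ is linear in $x$. The curve $\det\varphi_x=0$ has degree $n-2$ and the same support as the conic $\mu=0$, which consists of lines through $z$. If $z$ had $\nu\ge2$, these lines would sweep out divisors with $c=2$ and $k\le2$. Lemma \ref{L:local}(c) would give $n-2=2$, whereas $z$ would have multiplicity $n-1\ge4$. So $z$ has $\nu=1$, and $V\not\subset T_zZ$.

Since $(z,\delta)$ is generically finite on $X$, a line of $V$ through $z$ which is not in $T_zZ$ sweeps out a hypersurface of $\PP^n$ as $\xi$ varies. Such a line is not focal. Thus $\ell=V\cap T_zZ$ is a line and $\mu=\ell(x)^2$, where $\ell(x)$ is an equation of $\ell$. The focal divisor swept out by $\ell$ has $\nu\le k=2$. If it had $\nu=2$, Lemmas \ref{L:local}(a) and \ref{L:pole} would give $2c\le m\le2c-1$. So Lemma \ref{L:stat} applies to it.

Choose $x_0\in V$ with $\ell(x_0)=1$, and identify $T_\xi X$ with $W/V$ by $\varphi_{x_0}$. For $x\in\ell$ and $a\in\C$, the matrix $a^2(a+\varphi_x)^{-1}$ is a polynomial in $a$. Hence $\varphi_x^2=0$, and the $\varphi_x$ with $x\in\ell$ anticommute.

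On $\ker dz$, the derivative of $\delta$ is $w\mapsto w$ modulo $\im\varphi_z$. Its injectivity means that $\ker dz\cap\im\varphi_z=0$. As $\im\varphi_z\subset\ker\varphi_z$, the map $dz$ embeds $\im\varphi_z$ in $\ell/z$. But $\varphi_z$ has rank $\dim Z-1\geq1$. So $Z$ is a surface, and $\im\varphi_z$ is spanned by one vector $w_0$, along which $z$ moves in the direction of $\ell$.

Each $\varphi_x$ with $x\in\ell$ preserves $\C w_0$ and is nilpotent, so it kills $w_0$. By Lemma \ref{L:stat}, $\ell$ is constant on the integral curves of $w_0$, while $z$ moves along it. Thus $\ell\subset Z$, and $\pi$ is of type (III).
\end{proof}

\section{Degenerate Foliations on $\PP^5$}\label{S:5}

\subsection{Foci which are not Ordinary}

\begin{lemma}\label{L:five}
Let $\f$ be a foliation of rank four on $\PP^5$ without rational first integral. Suppose that $\dim Z\ge2$ and that some focus $s$ is not ordinary. Then $\f$ contains a fibration of type {\rm(III)} or {\rm(IV)}.
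\end{lemma}

\begin{proof}
\textbf{Step 1: a fibration by cones.}
Suppose $s\ne z$. Then $2\le c\le m\le3$ and $\nu=1$. No other focus besides $z$ can be multiple, so $s$ is a rational map on $B$. By Lemma \ref{L:foci}(b) and \eqref{E:L}, a fiber of $\delta$ sweeps out a cone of dimension $j+1$ in a linear space of dimension $4-j$. Hence $j=1$.

Suppose $s=z$, so that $c\le3$. If $\nu=1$, Lemma \ref{L:foci}(b) gives $c=3$ and $j=1$, and $y$ contains the $3$-plane $\delta$. If $\nu\ge2$, then $c=2$, and $y$ contains the $3$-plane $T_zZ$ along the curve $B_z$.

In all cases $\dim S\ge2$, and $B$ is fibered by curves tangent to $\h$, on which $s$ is constant, and which $y$ maps to lines. So $\f$ contains a fibration $\PP^5\dashrightarrow T$ by two-dimensional cones $\Sigma$ with vertex $s$. By Lemma \ref{L:foci}(c), the rulings $L_\tau$ of $\Sigma$ are parametrized birationally by a pencil $y=y_2-\tau y_1$. Let $P=\{y_1=y_2=0\}$. From now on $\ker\theta$ is taken on the threefold $T$. By \eqref{E:L}, $L_\tau$ is cut out in $P$ by the forms
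\begin{equation}\label{E:forms}
\partial_wy_2-\tau\,\partial_wy_1,\qquad w\in\ker\theta .
\end{equation}
These give a $2\times3$ matrix on $P/s$, linear in $\tau$. Its kernel has degree at most two in $\tau$. Hence $\Sigma$ is a plane or a quadric cone.

\medskip
\noindent\textbf{Step 2: $\Sigma$ is a plane.}
Suppose not. Choose coordinates $p_0,p_1,p_2$ on $P/s$ such that $L_\tau=\langle s,v\rangle$ with $v=(1,\tau,\tau^2)$. For a suitable basis $\partial_1,\partial_2$ of $\ker\theta$, the forms \eqref{E:forms} are $p_1-\tau p_0$ and $p_2-\tau p_1$.

On the leaves of $\h$ we have $y_i\cdot ds=0$, and therefore $dy_i\wedge ds=0$. It follows that $\partial_1s$ and $\partial_2s$ lie in $P$ and have coordinates of the form $(h_0,h_1,h_2)$ and $(h_1,h_2,h_3)$. Since $\dim S\ge2$, the binary cubic
\[
h(\tau)=h_3-3h_2\tau+3h_1\tau^2-h_0\tau^3
\]
is not zero.

Put $x=s+\sigma v$ and $w_\tau=\partial_2-\tau\partial_1$. The plane $T_x\Sigma$ is defined in $P$ by $q=p_2-2\tau p_1+\tau^2p_0$. We compute
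\[
y_1\cdot\partial_1x=-\sigma,\qquad \partial_{w_\tau}x\in P,\qquad q(\partial_{w_\tau}x)=h(\tau)+\sigma\tilde h(\tau),
\]
for some polynomial $\tilde h$. Using the flag $T_x\Sigma\subset P\subset y$, we find that the Jacobian is, up to a unit,
\begin{equation}\label{E:jac}
\sigma^2\,\mu\,\big(h(\tau)+\sigma\tilde h(\tau)\big).
\end{equation}
The last factor defines a focus $s'\ne s$. At $s'$, the kernel of $dx$ contains a lift of $w_\tau$.

Suppose $s'\ne z$. Its multiplicity is at most two, so $\nu=1$. By Lemmas \ref{L:local}(b) and \ref{L:foci}(a), $w_\tau$ is tangent to the fiber of $T\dashrightarrow X$. The $w_\tau$ span $\ker\theta$, so $t=1$, contrary to the hypothesis.

Thus $s'=z$, and both $s$ and $z$ have multiplicity two. By Lemmas \ref{L:local}(a) and \ref{L:foci}(b), $\dim S=3$ and $z$ is ordinary, so $\dim Z=2$. Hence $ds$ is injective on the tangent space of $T$. The vectors $(h_0,h_1,h_2)$ and $(h_1,h_2,h_3)$ are then independent, so $h$ is not a cube. Let $\tau_1\neq\tau_2$ be two of its roots; a root at infinity is treated by exchanging $y_1$ and $y_2$.

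Since $S\not\subset Z$, the curve $\sigma=-h/\tilde h$ traced by $z$ misses the vertex. Therefore $\tilde h(\tau_i)=0$. By \eqref{E:jac}, $L_{\tau_i}$ sweeps out a focal divisor of the fibration by the $\Sigma$, with $m>k$. It has $c=2$, because its image contains $S$. It has $k\le1$, because $\mu|_{\sigma=0}$ is nonzero and linear in $\tau$. By Lemma \ref{L:local}(c), it is not dicritical.

Consequently a general point of $L_{\tau_i}$ stays on $\Sigma$ when $\Sigma$ moves along some algebraic curve tangent to $\h$. As $t\ge2$, this curve must be the fiber of $T\dashrightarrow X$. All the quadric cones in that fiber thus contain both $L_{\tau_1}$ and $L_{\tau_2}$, so they have the same vertex. This contradicts the injectivity of $ds$.

\medskip
\noindent\textbf{Step 3: conclusion.}
On the plane $\Sigma$, the forms \eqref{E:forms} are constant multiples of one equation $p_1-\tau p_0$ of $L_\tau$. So there is a nonzero $w_0\in\ker\theta$ for which the form vanishes on $\Sigma$. Then $\varphi_x(w_0)$ lies in the one-dimensional space $P/\Sigma$ for all $x\in\Sigma$, and so it vanishes on a line $\ell$.

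The focal divisor swept out by $\ell$ has $m\le\deg\det\varphi_x=3$, hence $\nu=1$. By Lemma \ref{L:stat}, the rational map $\xi\mapsto\ell$ is constant along $w_0$. If its rank is at most one, the planes $\Sigma$ form a fibration of type (III). If its rank is two, its fibers are the integral curves of $w_0$, which are tangent to $\h$. The planes over such a curve sweep out a cone with vertex $\ell$. These cones form a fibration of type (IV).
\end{proof}

\subsection{Classification Theorem}

\begin{theorem}\label{T:5}
Let $\f$ be a degenerate foliation on $\PP^5$. Then one of the following holds:
\begin{enumerate}
\item $\f$ has a rational first integral;
\item $\f$ contains a fibration of one of the types {\rm(I)--(VI)}.
\end{enumerate}
Conversely, every foliation as in {\rm(2)} is degenerate.
\end{theorem}

\begin{proof}
The converse was proved in \S\ref{Su:ex}. Assume $t\ge2$. If $r=2$, the $3$-planes $L$ form a fibration of type (IV). If $r=3$, apply Lemma \ref{L:small} on a general hyperplane $\Pi$. Either all the planes $L$ have a common point, which gives type (I), or $t=2$ and the planes $L$ in a fiber of $\pi$ have a common point on $\Pi$. In the second case they have a common line, since $\Pi$ is general, and $\pi$ is of type (IV).

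Let $r=4$. By Lemmas \ref{L:small} and \ref{L:five}, we may assume that $\dim Z\ge2$ and that all foci are ordinary. For each focus, $\ker\varphi_s$ is then the tangent space of $B_s$, and its dimension is the multiplicity of $s$. These kernels are eigenspaces of the pencil $\varphi_x$, $x\in L$, so their direct sum is the tangent space of $B$.

The fiber $B_\xi$ of $B\dashrightarrow X$ has dimension $4-t\le2$. By Lemma \ref{L:foci}(a), its tangent space contains $\bigoplus_{s\ne z}\ker\varphi_s$, which has dimension $\dim Z$. Hence these two spaces are equal, $Z$ is a surface, and $z$ maps $B_\xi$ dominantly to $Z$.

If there is one double focus $s\neq z$, it is constant on $B_\xi$. The fiber of $\pi$ is then the cone over $Z$ with vertex $s$, which is type (V). Otherwise there are two simple foci $s_1,s_2$. Each traces a curve on $B_\xi$, and $(s_1,s_2)$ maps $B_\xi$ dominantly to the product of the two curves. The fiber of $\pi$ is their join, and we are in type (VI).
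\end{proof}

\begin{corollary}\label{C}
Let $\f$ be a codimension one foliation of rank $r$ on $\PP^n$, with algebraic part $\pi$. If $r\le4$ or $t\ge r-1$, then $Y=Y(\pi)$. In particular, every foliation containing $\pi$ has rank at most $r$.
\end{corollary}
\begin{proof}
This is trivial if $t=1$ or $r=n$. If $r=n-1$, Theorems \ref{T:n} and \ref{T:5} show that $Y(\pi)\neq\check\PP^n$. As $Y(\pi)$ is irreducible and contains the hypersurface $Y$, they are equal.

Let $r\le n-2$, and let $y'$ be a hyperplane tangent to the fiber of $\pi$ at a general point $x$. Take a general $(r+1)$-plane $\Pi$ through $x$. By Lemma \ref{L:section} and the previous case, $\langle y',\Pi^\perp\rangle$ meets $Y$. This is a general $(n-r-1)$-plane through $y'$ in $x^\perp\cong\PP^{n-1}$. Since $\dim(Y\cap x^\perp)=r-1$, it can meet $Y$ only at $y'$. So $y'\in Y$.
\end{proof}

\section{Degenerate Foliations on $\PP^n$, $n\ge7$}\label{S:7}
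We show that neither Theorem \ref{T:n} nor Corollary \ref{C} extends to $t=n-3$, whatever degenerate fibrations are added to the list. Put
\[
\gamma=\big(u,\ u^2+p,\ v,\ uv,\ (u^2+p)v\big),\qquad x'=(x_1,\dots,x_5)=\gamma+a\gamma_u+b\gamma_v .
\]
Then $x_1x_3-x_4=ab$ and $x_2x_3-x_5=2uab$. From $u$ one recovers $a,b,v,p$ in turn. So $(u,v,a,b,p)$ are birational coordinates on $\C^5$, valid where $ab\ne0$.

Fix complex numbers $\lambda_1,\lambda_2,\lambda_3,\lambda_8,\dots,\lambda_n$ which are linearly independent over $\mathbb Q$. On $\C^n$ set
\[
f=x_7+px_6+\lambda_1\frac au+\lambda_2\frac bv,\qquad \pi=(f,u,v,p,x_8,\dots,x_n).
\]
The fibers of $\pi$ are $3$-planes. For $\alpha\in\C$, let $\f_\alpha$ be the foliation of $\PP^n$ defined by the closed form
\[
\omega_\alpha=df+\alpha\frac{du}u+\lambda_2\frac{dv}v+\lambda_3\frac{dp}p+\sum_{j\ge8}\lambda_j\frac{dx_j}{x_j}.
\]
Every $\f_\alpha$ contains $\pi$.

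\begin{theorem}\label{T:7}
Let $n\ge7$. The foliation $\f_\alpha$ is degenerate if and only if $\alpha=\lambda_1$. The algebraic part of $\f_{\lambda_1}$ is $\pi$. Thus $\f_{\lambda_1}$ is degenerate, has $t=n-3$, and contains no degenerate fibration.
\end{theorem}

\begin{proof}
Take an algebraic curve tangent to $\f_{\lambda_1}$ through a general point. The residues of $\omega_{\lambda_1}$ on its normalization vanish. By the independence of the $\lambda_i$, the functions $u,v,p,x_8,\dots,x_n$ have no zeros or poles there. So they are constant, and then so is $f$. Hence $\pi$ is the algebraic part.

Write $\omega_\alpha=\sum y_idx_i$ and $y'=(y_1,\dots,y_5)$. We have $y_6=p$, $y_7=1$, and $y_j=\lambda_j/x_j$ for $j\ge8$. The remaining coordinate $-\sum y_ix_i$ of the Gauss map can be changed freely by varying $x_7$. So the Gauss map is dominant if and only if $(y',p)$ takes general values in $\C^6$.

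Let $\Phi(u,v)=y'\cdot\gamma-\lambda_1\log u-\lambda_2\log v$, where $y'$ and $p$ are parameters. Evaluating $\omega_\alpha$ on $\partial_a,\partial_b,\partial_u,\partial_v,\partial_p$ shows that $y'$ is determined by
\begin{gather*}
\Phi_u=\Phi_v=0,\qquad a\Phi_{uu}+b\Phi_{uv}=\frac{\alpha-\lambda_1}{u},\qquad a\Phi_{uv}+b\Phi_{vv}=0,\\
y'\cdot\partial_px'=x_6+\lambda_3/p .
\end{gather*}
Here
\[
\Phi_{uu}=2y_2+2vy_5+\lambda_1/u^2,\qquad\Phi_{uv}=y_4+2uy_5,\qquad\Phi_{vv}=\lambda_2/v^2 .
\]
The equations $\Phi_u=\Phi_v=0$ express $y_1$ and $y_3$, and hence $(y',p)$, in terms of $(u,v,p,y_2,y_4,y_5)$. Up to sign, this map has Jacobian $\Delta=\Phi_{uu}\Phi_{vv}-\Phi_{uv}^2\not\equiv0$.

If $\alpha=\lambda_1$, the next two equations force $\Delta=0$. Then $(y',p)$ lies in a hypersurface, and $\f_\alpha$ is degenerate. If $\alpha\ne\lambda_1$, choose $(u,v,p,y_2,y_4,y_5)$ general. The same two equations have a solution with $ab\ne0$, and the last equation determines $x_6$. So $(y',p)$ takes general values, and $\f_\alpha$ is not degenerate.

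It follows that $Y(\pi)=\check\PP^n$. Therefore $Y(\rho)=\check\PP^n$ for every fibration $\rho$ contained in $\f_{\lambda_1}$.
\end{proof}

\end{document}
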